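\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hau}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\defP}{\delta P}
\newcommand{\sd}{\mathbin{\triangle}}

\title[A maximum principle proof]{A Maximum Principle Proof of the Sharp Quantitative Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp quantitative isoperimetric inequality in $\R^n$. The spherical isoperimetric deficits of the stereographic images of a set define a non-negative superharmonic function of $2n$ variables. Its Laplacian controls the squared distance of these images from spherical caps, and the integral of its Laplacian is controlled by the Euclidean deficit. No symmetrization, mass transportation, regularity theory or compactness is needed. A separate direct argument yields the Selection Principle of Cicalese and Leonardi, and with it Hall's conjecture in the plane.
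\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. To a Borel set $E\subset\R^n$ with $0<|E|<\infty$ one attaches its \emph{isoperimetric deficit} and its \emph{Fraenkel asymmetry},
\[
\defP(E)=\frac{P(E)}{P(B_E)}-1,\qquad \alpha(E)=\min_{x\in\R^n}\frac{|E\sd(x+B_E)|}{|E|},
\]
where $P$ is the distributional perimeter and $B_E$ is the ball of volume $|E|$ centered at the origin. Our main purpose is a simple proof of the following result.

\begin{teo}[Sharp quantitative isoperimetric inequality]\label{teo:QII}
There is a constant $C=C(n)$ such that $\alpha(E)^2\le C\,\defP(E)$ for every Borel set $E\subset\R^n$ with $0<|E|<\infty$.
\end{teo}

Fuglede \cite{Fug} treated nearly spherical sets, and Hall \cite{Hall} obtained the general inequality with exponent $4$ in place of $2$. The first proof of Theorem \ref{teo:QII}, by Fusco, Maggi and Pratelli \cite{FMP}, is a chain of symmetrizations. Figalli, Maggi and Pratelli \cite{FiMP} combined the Brenier map with a trace inequality on a suitably modified set. Cicalese and Leonardi \cite{CL} reduced the theorem to Fuglede's case through penalized minimization problems and the regularity theory for quasiminimizers. Recently Hensel and Laux \cite{HL} dispensed with regularity theory. They approximate the set by a $BV$ graph and then by a smooth graph, apply a spectral estimate, and conclude by compactness. Some of these works prove more than we do: \cite{FiMP} covers anisotropic perimeters, while \cite{HL}, like \cite{FJ}, also controls the oscillation of the normal.

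The proof in Section \ref{sect:QII} needs no preliminary closeness to a ball and no expansion around one. It consists of a computation of a Laplacian, the bathtub principle, the maximum principle and one cut along a sphere. The only substantial results it quotes are the classical, non-quantitative isoperimetric inequalities in $\R^n$ and $\Sph^n$. All its constants are computable.

The paper \cite{CL} also describes the small asymmetry regime. Let $B$ be the unit ball, put $Q(E)=\defP(E)/\alpha(E)^2$ when $\alpha(E)>0$, and let
\[
Q(B)=\liminf_{\alpha(E)\to0^+}Q(E).
\]
By translation and scaling, this agrees with the definition by relaxation given in \cite{CL}.

\begin{teo}[Selection Principle]\label{teo:SP}
There are sets $E_j\subset\R^n$ such that, as $j\to\infty$,
\begin{itemize}
\item[(i)] $|E_j|=|B|$ and $0<\alpha(E_j)\to0$;
\item[(ii)] $Q(E_j)\to Q(B)$;
\item[(iii)] $\de E_j=\{(1+u_j(\theta))\theta:\theta\in\de B\}$, with $u_j$ smooth and $u_j\to0$ in $C^2(\de B)$;
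\item[(iv)] the mean curvature $H_j$ of $\de E_j$ satisfies $\|H_j-1\|_{L^\infty(\de E_j)}\to0$.
\end{itemize}
\end{teo}

Theorem \ref{teo:QII} does not need this principle any more. So that all the main results of \cite{CL} are covered, we prove it directly in Section \ref{sect:small}, again without regularity theory, and deduce Hall's conjecture that $Q(B)=\frac{\pi}{8(4-\pi)}$ when $n=2$. Sections \ref{sect:QII} and \ref{sect:small} are independent of each other.

Here is the idea behind Theorem \ref{teo:QII}. Send $E$ to $\Sph^n$ by a stereographic projection with center $y$ and scale $t$. The isoperimetric deficit of the image, divided by $t^{n-1}$, can be viewed as a non-negative function $V$ on $\R^n\times\R^n$, with $t$ the length of the second variable. We compute $-\Delta V$ in Lemma \ref{lemma:lap}, and in Lemma \ref{lemma:cap} we bound it from below by the squared distance of the image from a cap. At infinity $V$ looks like $\defP(E)$ times the Newtonian kernel, so $\int-\Delta V\le C\,\defP(E)$ (Lemma \ref{lemma:mass}). Hence one of the images is within $C\sqrt{\defP(E)}$ of a cap, and we pull this cap back to $\R^n$.

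The superharmonicity is not new. A differential inequality for the deficit along a M\"obius orbit appears in the recent work \cite{MB1} on the multi-bubble problem, and \cite{MB2} uses superharmonicity in $\R^{2n}$, with the removability of $\{t=0\}$, for the same problem. Our contribution is to use the size of the Laplacian, and not only its sign, to obtain sharp stability. We know of no earlier proof of Theorem \ref{teo:QII} along these lines, and we prove everything we need about $V$. Without its remainder, Lemma \ref{lemma:cap} is a Schwarz--Pick estimate for hyperbolic harmonic functions, see \cite{Bur,KPM}. The scheme is a conformal analogue of the semigroup approach to Gaussian isoperimetry \cite{BL} and its stability \cite{MN,Eld}. The cutting arguments are standard, compare \cite{FMP}. Section \ref{sect:small} builds on Fuglede's expansion and on radial averaging, which is also used in \cite{HL,FZ}. In place of their $BV$ estimates it tests the perimeter with one vector field.

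\section{Notation and preliminaries}

We write $B_r$ for the open ball of radius $r$ about the origin and $\omega_n=|B|$, so that $P(B)=n\omega_n$. The letter $C$ denotes positive constants depending only on $n$. A \emph{smooth set} is a bounded open set with smooth boundary. A \emph{round set} is an open ball, an open half-space or the complement of a closed ball.

A set $E$ of finite volume and perimeter is the $L^1$ limit of smooth sets whose perimeters tend to $P(E)$, see \cite[Chapter 13]{Mag}. Deficit and asymmetry converge along such a sequence, and both are invariant under translations and dilations. It will therefore suffice to consider smooth sets with $|E|=|B|$. We also recall that
\begin{equation}\label{eq:transl}
|E\sd(E+h)|\le|h|\,P(E)\qquad(h\in\R^n).
\end{equation}

We use two classical isoperimetric inequalities \cite{BZ}. In $\R^n$, $P(G)/P(B)\ge(|G|/|B|)^{1-1/n}$ whenever $|G|<\infty$. In $\Sph^n$, a smooth open set has at least the boundary area of a cap of the same volume. A cap of geodesic radius $\phi$ has volume $n\omega_n\int_0^\phi\sin^{n-1}s\,ds$ and boundary area $n\omega_n\sin^{n-1}\phi$.

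Finally, let $E$ be smooth with $|E|=|B|$, and set $m(r)=|E\setminus B_r|/|B|$. For a.e.\ $r$, cutting along $\de B_r$ increases the total perimeter by $2\Hau^{n-1}(E\cap\de B_r)=-2|B|m'(r)$. The isoperimetric inequality for $E\setminus B_r$ then gives
\begin{equation}\label{eq:cut}
\frac{P(E\cap B_r)}{P(B)}+m(r)^{1-1/n}\le1+\defP(E)-\frac2n\,m'(r)\qquad\text{for a.e. }r>0.
\end{equation}

\section{The sharp quantitative isoperimetric inequality}\label{sect:QII}

In this section $E$ is a smooth set with $|E|=|B|$, and $\delta=\defP(E)$. For $z=(y,t)\in\R^n\times(0,\infty)$ and $x\in\R^n$, let
\[
p_z(x)=\frac{2t}{t^2+|x-y|^2},\qquad
\pi_z(x)=t\,\nabla_z\log p_z(x)=\frac{\big(2t(x-y),\,|x-y|^2-t^2\big)}{t^2+|x-y|^2}\in\Sph^n .
\]
Thus $\pi_z(x)$ is the inverse stereographic projection of $(x-y)/t$. The map $\pi_z$ is conformal with factor $p_z$, and preimages of open caps are round sets. Divided by $n\omega_n$, the volume and the boundary area of $\pi_z(E)$ are
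\[
u(z)=\frac1{n\omega_n}\int_Ep_z^n\,dx,\qquad A(z)=\frac1{n\omega_n}\int_{\de E}p_z^{n-1}\,d\Hau^{n-1}.
\]
Define the smooth function $\phi(z)\in(0,\pi)$ by $u=\int_0^\phi\sin^{n-1}s\,ds$. It is the radius of a cap with the volume of $\pi_z(E)$. For $(y,\eta)\in\R^n\times\R^n$ with $t=|\eta|>0$, set
\[
V(y,\eta)=\frac{A(y,t)-\sin^{n-1}\phi(y,t)}{t^{n-1}} .
\]
The isoperimetric inequality on $\Sph^n$ says that $V\ge0$.

\begin{lemma}[Laplacian]\label{lemma:lap}
On $\R^{2n}\setminus\{\eta=0\}$ we have $-\Delta V=t^{-n-1}F(y,t)$, where
\[
F=(n-1)\,\frac{\sin^{2n}\phi-|t\nabla u|^2}{\sin^{n+1}\phi}.
\]
\end{lemma}

\begin{proof}
Let $L=t^2\Delta_z-(n-1)t\,\de_t$ be the hyperbolic Laplacian. On functions of $(y,|\eta|)$ the Laplacian of $\R^{2n}$ acts as $\Delta_z+\frac{n-1}t\de_t$. For smooth functions $w(z)$ and $I$, the product and chain rules give
\begin{equation}\label{eq:rules}
\Delta(t^{1-n}w)=t^{-n-1}(L+n-1)w,\qquad L\big(I(w)\big)=I'(w)Lw+I''(w)\,|t\nabla w|^2 .
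\end{equation}
For fixed $x$ we have $L\log t=-n$ and $L\log(t^2+|x-y|^2)=0$, so $L\log p_z=-n$. As $|t\nabla\log p_z|=1$, it follows that $Lp_z^s=s(s-n)p_z^s$. Taking $s=n$ and $s=n-1$, we get
\[
Lu=0,\qquad(L+n-1)A=0 .
\]
Now write $\sin^{n-1}\phi=I(u)$. Then $I'(u)=(n-1)\cot\phi$ and $I''(u)=-(n-1)/\sin^{n+1}\phi$. Hence $(L+n-1)I(u)=F$, and the first identity in \eqref{eq:rules} concludes the proof.
\end{proof}

\begin{lemma}[Distance from a cap]\label{lemma:cap}
For every $z$ there is a round set $K$ such that
\[
F(z)\ge\frac1{8\omega_n^2}\Big(\int_{E\sd K}p_z^n\,dx\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\Omega=\pi_z(E)$. Since $t\nabla p_z^n=n\,p_z^n\,\pi_z$,
\[
t\nabla u=\frac1{\omega_n}\int_\Omega\xi\,d\Hau^n(\xi).
\]
Choose $e\in\Sph^n$ with $t\nabla u=|t\nabla u|\,e$, and let $\Gamma=\{\xi\in\Sph^n:\xi\cdot e>\cos\phi\}$. This cap has the same volume as $\Omega$, and $\int_\Gamma\xi\cdot e=n\omega_n\int_0^\phi\cos s\,\sin^{n-1}s\,ds=\omega_n\sin^n\phi$. Therefore
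\[
\omega_n\big(\sin^n\phi-|t\nabla u|\big)=\int_{\Sph^n}(\chi_\Gamma-\chi_\Omega)(\xi\cdot e-\cos\phi)\,d\Hau^n=\int_{\Omega\sd\Gamma}|\xi\cdot e-\cos\phi|\,d\Hau^n .
\]
The distribution of $h=\xi\cdot e$ under $\Hau^n$ has density $n\omega_n(1-h^2)^{(n-2)/2}\le n\omega_n$. So the band $\{|\xi\cdot e-\cos\phi|\le s\}$ has measure at most $2n\omega_ns$. With $d=\Hau^n(\Omega\sd\Gamma)$, the last integral is thus at least $\int_0^\infty(d-2n\omega_ns)_+\,ds=d^2/(4n\omega_n)$. Factoring the numerator of $F$, we obtain
\[
F\ge\frac{n-1}{\sin\phi}\big(\sin^n\phi-|t\nabla u|\big)\ge\frac{d^2}{8\omega_n^2}.
\]
Take $K=\pi_z^{-1}(\Gamma)$.
\end{proof}

\begin{lemma}[Total mass]\label{lemma:mass}
$\displaystyle\int_0^\infty\!\!\int_{\R^n}F(y,t)\,\frac{dy\,dt}{t^2}\le C\delta$.
\end{lemma}

\begin{proof}
By the previous lemmas $-\Delta V\ge0$ off $\Pi=\{\eta=0\}$. Take $\zeta\in C_c^\infty(\R^{2n}\setminus\Pi)$ with $0\le\zeta\le1$, put $f=-\zeta\Delta V$, and let $U=c_n|\cdot|^{2-2n}*f$ be the Newtonian potential of $f$. It is smooth and bounded, vanishes at infinity, and solves $-\Delta U=f$.

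We claim that $V\ge U$. Since $\Delta\log|\eta|=(n-2)/|\eta|^2\ge0$, for $\e,R>0$ the function
\[
V-U+\e\log(R/|\eta|)
\]
is superharmonic in $\{X\in\R^{2n}\setminus\Pi:|X|<R\}$. Because $V\ge0$, it tends to $+\infty$ at $\Pi$, and on the outer sphere it is at least $-\max_{|X|=R}U$. By the minimum principle the same bound holds inside. The claim follows on letting $\e\to0$ and then $R\to\infty$.

Evaluate at $X_T=(0,Te_1)$ and let $T\to\infty$. Uniformly on $\overline E$ we have $p_{(0,T)}\sim2/T$. So, at $z=(0,T)$,
\[
u\sim\tfrac1n(2/T)^n,\qquad\sin\phi\sim2/T,\qquad A\sim(1+\delta)(2/T)^{n-1}.
\]
Consequently
\[
c_n\int_{\R^{2n}}f=\lim_{T\to\infty}T^{2n-2}U(X_T)\le\lim_{T\to\infty}T^{2n-2}V(X_T)=2^{n-1}\delta .
\]
Let $\zeta$ increase to $1$ and use polar coordinates in $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:QII}]
Since $\alpha\le2$, we may assume that $E$ is as above and that $\delta\le1$ is smaller than a dimensional constant.

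We first choose the origin. If $|h|<r_0=1/(4n)$, then $|E\cap(E-h)|\ge|E|/2$ by \eqref{eq:transl}. Integrating in $h$ gives $\int_E|E\cap(x+B_{r_0})|\,dx\ge|E||B_{r_0}|/2$. After a translation, therefore,
\begin{equation}\label{eq:center}
|E\cap B|\ge c_0|B|,\qquad c_0=r_0^n/2 .
\end{equation}
By Lemma \ref{lemma:mass} there is $z=(y,t)$ with $|y|<1$, $1<t<2$ and $F(z)\le C\delta$. On $B_6$ we have $p_z\ge2/53$, so Lemma \ref{lemma:cap} provides a round set $K$ with
\begin{equation}\label{eq:local}
|(E\sd K)\cap B_6|\le C\sqrt\delta .
\end{equation}

It remains to remove $B_6$ from this estimate. By \eqref{eq:center} and \eqref{eq:local}, $K$ meets $B$. Unless $K$ is a ball of radius less than $2$, it is a union of balls of radius $2$. One of these would meet $B$ and hence lie in $B_5$, giving $|E|\ge2^n|B|-C\sqrt\delta$, which is false. So $K$ is a ball contained in $B_5$, and \eqref{eq:local} yields $m(5)-m(6)\le C\sqrt\delta$.

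For $r\ge1$ we have $P(E\cap B_r)/P(B)\ge(1-m)^{1-1/n}\ge1-m$ and $m\le1-c_0$. The latter implies $m^{1-1/n}-m\ge c_0m/n$. Thus \eqref{eq:cut} gives $c_0m(r)\le n\delta-2m'(r)$. Integrating over $(5,6)$ we find $m(6)\le C\sqrt\delta$, and hence $|E\sd K|\le C\sqrt\delta$. Finally, the unit ball $K'$ concentric with $K$ satisfies $|K\sd K'|=\big||K|-|E|\big|\le|E\sd K|$. Therefore $\alpha(E)\le C\sqrt\delta$.
\end{proof}

\section{The small asymmetry regime}\label{sect:small}

\subsection{The Selection Principle}

In this section $\sigma$ is the uniform probability measure on $\de B$, and $\|\cdot\|_p$, $\nabla$, $\Delta$ refer to $(\de B,\sigma)$. For a bounded Borel function $v$ on $\de B$ we set
\[
a(v)=n\min_{b\in\R^n}\|v-b\cdot\theta\|_1,\qquad E_v=\{r\theta:\ r\ge0,\ r^n<1+nv(\theta)\},
\]
the latter when $v\ge-1/n$. Then $|E_v\sd E_w|=n|B|\,\|v-w\|_1$, and $|E_v|=|B|$ when $v$ has mean zero. For such $v$,
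\begin{equation}\label{eq:alin}
\alpha(E_v)=a(v)+O(\|v\|_1^2)\qquad\text{as }\|v\|_1\to0 .
\end{equation}
Indeed, comparison with $b=0$ shows that the minima defining $\alpha(E_v)$ and $a(v)$ are attained at vectors with $|b|\le C\|v\|_1$. For small $b$ we have $b+B=E_w$ with $w=b\cdot\theta+O(|b|^2)$, and \eqref{eq:alin} follows. Next, let
\[
\En(v)=\frac12\int\big(|\nabla v|^2-(n-1)v^2\big)\,d\sigma,\qquad
q=\inf\Big\{\frac{\En(v)}{a(v)^2}:\ v\in C^\infty(\de B),\ \int v\,d\sigma=0,\ a(v)>0\Big\}.
\]
The first two positive eigenvalues of $-\Delta$ are $n-1$, with the linear functions as eigenspace, and $2n$. Hence $\En(v)\ge\frac{n+1}{2n^2}a(v)^2$ for smooth $v$ of mean zero, and $q>0$.

\begin{prop}\label{prop:lower}
$Q(B)\ge q$.
\end{prop}

\begin{proof}
Consider a sequence of sets $G$ with $\e=\alpha(G)\to0^+$ and $Q(G)\to\ell<\infty$; we omit the index. We must show that $\ell\ge q$. We may assume that $G$ is smooth, $|G|=|B|$ and $|G\sd B|=\e|B|$. Put $\delta=\defP(G)=O(\e^2)$. All statements below are meant for small $\e$.

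\smallskip
\emph{Step 1: truncation.} Let $m(r)=|G\setminus B_r|/|B|$. We claim that
\begin{equation}\label{eq:good}
P(G\cap B_r)/P(B)\le1+\delta-2m(r)
\end{equation}
on a subset of $J=(1,1+5\e^{1/n})$ of positive measure. Otherwise \eqref{eq:cut} and $m\le\e\le4^{-n}$ give $-\frac2nm'>m^{1-1/n}-2m\ge\frac12m^{1-1/n}$ a.e.\ in $J$. Then $m>0$ and $(m^{1/n})'<-\frac14$ a.e.\ in $J$, which contradicts $m(1)\le\e$.

By Sard's theorem we can choose $r\in J$ satisfying \eqref{eq:good} with $\de B_r$ transversal to $\de G$. The left side of \eqref{eq:good} is at least $1-m$, so $m=m(r)\le\delta$. The piecewise smooth open set $E=(1-m)^{-1/n}(G\cap B_r)$ has volume $|B|$, and $1+\defP(E)\le(1+\delta-2m)/(1-m)$. Together with the triangle inequality, this gives
\begin{equation}\label{eq:trunc}
\defP(E)\le\delta,\qquad\alpha(E)\ge\e-2\delta,\qquad|E\sd B|=O(\e),\qquad E\subset B_{\bar r}\ \text{ with }\bar r\to1 .
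\end{equation}

\emph{Step 2: a test field.} For $\theta\in\de B$, let $R(\theta)=\sup(\{0\}\cup\{r>0:r\theta\in E\})$, and define $\rho$ and $v$ by
\[
\rho(\theta)^n=1+nv(\theta)=n\int_0^\infty\chi_E(r\theta)\,r^{n-1}\,dr .
\]
Then $\rho\le R\le\bar r$, $|v|\le1/n$, $\int v\,d\sigma=0$ and $\|v\|_1=O(\e)$.

Let $\psi\in C^\infty(\de B)$ satisfy $\bar r|\nabla\psi|<1$. The Lipschitz field $Y(r\theta)=-r\nabla\psi(\theta)$ is orthogonal to $\theta$ and has divergence $-\Delta\psi(\theta)$. The outer normal $\nu$ of $E$ therefore satisfies
\[
1\ge\sqrt{1-\bar r^2|\nabla\psi|^2}\;|\nu\cdot\theta|+Y\cdot\nu .
\]
Integrate this over $\de E$. For the first term use the area formula for $x\mapsto x/|x|$, whose Jacobian on $\de E$ is $|\nu\cdot\theta|/r^{n-1}$, and keep only the outermost point of each ray. For the second use the divergence theorem. The result is
\begin{equation}\label{eq:calib}
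1+\delta\ge\int\sqrt{1-\bar r^2|\nabla\psi|^2}\;R^{n-1}\,d\sigma-\int v\,\Delta\psi\,d\sigma .
\end{equation}
By density this holds for all $\psi\in W^{2,2n}(\de B)\subset C^1(\de B)$ with $\bar r|\nabla\psi|<1$.

\smallskip
\emph{Step 3: choice of $\psi$.} Fix a large $\Lambda$, on which the symbols $O$ and $o$ may now depend. Write $v=f+g$, where $f$ is the projection of $v$ onto the eigenspaces of $-\Delta$ with eigenvalue at most $\Lambda$. These span a finite-dimensional space, so $\|f\|_{C^1}=O(\e)$. Hence $|g|\le1$ and $\|g\|_1=O(\e)$, so that $\|g\|_{2n}\to0$.

Take $\psi=f+\Lambda(-\Delta)^{-1}g$. The $L^{2n}$ estimate for the Laplacian on the sphere gives $\|\nabla\psi\|_\infty\to0$. Expanding in spherical harmonics,
\[
\|\nabla\psi\|_2^2\le\|\nabla f\|_2^2+\Lambda\|g\|_2^2=-\int v\,\Delta\psi\,d\sigma .
\]
Since $R\le\bar r\to1$, inequality \eqref{eq:calib} becomes
\[
1+\delta\ge\int R^{n-1}\,d\sigma+\big(\tfrac12-o(1)\big)\big(\|\nabla f\|_2^2+\Lambda\|g\|_2^2\big).
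\]
Moreover $\rho^{n-1}=(1+nv)^{1-1/n}\ge1+(n-1)v-\frac{n-1}2v^2-C|v|^3$, and $|v|^3\le4|f|^3+4g^2$. Thus
\[
\int\rho^{n-1}\,d\sigma\ge1-\frac{n-1}2\|f\|_2^2-C\|g\|_2^2-O(\e^3),
\]
with $C$ independent of $\Lambda$. For $\Lambda\ge8C$, the last two estimates and $\En(f)\ge q\,a(f)^2$ give
\begin{equation}\label{eq:three}
\delta+o(\e^2)\ge q\,a(f)^2+\frac\Lambda4\|g\|_2^2+\int(R^{n-1}-\rho^{n-1})\,d\sigma .
\end{equation}

\emph{Step 4: conclusion.} The three terms on the right of \eqref{eq:three} are non-negative. In particular,
\[
|E\sd E_v|=2|E\setminus E_v|\le2|B|\int(R^n-\rho^n)\,d\sigma\le C\int(R^{n-1}-\rho^{n-1})\,d\sigma=O(\e^2).
\]
By \eqref{eq:trunc} and \eqref{eq:alin}, $\e-O(\e^2)\le a(v)\le a(f)+n\|g\|_2$. The Cauchy--Schwarz inequality and \eqref{eq:three} now yield
\[
(1-o(1))\,\e^2\le\Big(\frac1q+\frac{4n^2}\Lambda\Big)\big(\delta+o(\e^2)\big).
\]
Divide by $\e^2$, let $\e\to0$ and then $\Lambda\to\infty$. This gives $\ell\ge q$.
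\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:SP}]
Let $v$ be admissible in the definition of $q$. For small $s>0$, the set $E_{sv}$ has volume $|B|$ and radial function $\rho=(1+nsv)^{1/n}$. By Taylor's formula,
\[
\defP(E_{sv})=\int\rho^{n-2}\sqrt{\rho^2+|\nabla\rho|^2}\,d\sigma-1=s^2\En(v)+O(s^3).
\]
By \eqref{eq:alin}, $\alpha(E_{sv})=s\,a(v)+O(s^2)$. So, as $s\to0$, we have $Q(E_{sv})\to\En(v)/a(v)^2$ and $\rho\to1$ in $C^2(\de B)$. With Proposition \ref{prop:lower}, this shows that $Q(B)=q$.

Take a minimizing sequence $v_j$ for $q$ and set $E_j=E_{s_jv_j}$, with $s_j\to0$ sufficiently fast. Then (i)--(iii) hold, and (iv) follows from the $C^2$ convergence in (iii).
\end{proof}

\subsection{Hall's conjecture in the plane}

Let $n=2$ and $C_0=\frac\pi{8(4-\pi)}$. As in \cite{CL}, we rely on the convex case, proved by Hall and Hayman \cite[Theorem 1]{HH}: convex planar sets satisfy $\defP(E)\ge C_0\alpha(E)^2+o(\alpha(E)^2)$ as $\alpha(E)\to0$.

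\begin{teo}[Hall's conjecture]
The same inequality holds for all Borel sets $E\subset\R^2$ with $0<|E|<\infty$, and $C_0$ is optimal. Equivalently, $Q(B)=C_0$.
\end{teo}

\begin{proof}
For large $j$ the curves $\de E_j$ of Theorem \ref{teo:SP} have positive curvature, so $E_j$ is convex. Hence $Q(B)=\lim_jQ(E_j)\ge C_0$.

Conversely, regard $\theta$ as an angle, let $v(\theta)=\sqrt2\cos\theta-1$ for $|\theta|\le\pi/4$, and extend $v$ by $v(\theta+\pi/2)=-v(\theta)$. Then $v\in C^{1,1}$ has mean zero and $-v''-v=\operatorname{sign}v$, so $\En(v)=\frac12\|v\|_1$. Since $v$ is $\pi$-periodic, $a(v)=2\|v\|_1$. Also $\|v\|_1=(4-\pi)/\pi$. Approximating $v$ in $W^{1,2}$ by smooth functions of mean zero, we get $Q(B)=q\le1/(8\|v\|_1)=C_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996), 259--281.

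\bibitem{BZ} Yu.~D.~Burago and V.~A.~Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.

\bibitem{Bur} B.~Burgeth, \emph{A Schwarz lemma for harmonic and hyperbolic-harmonic functions in higher dimensions}, Manuscripta Math. 77 (1992), 283--291.

\bibitem{CL} M.~Cicalese and G.~P.~Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012), 617--643.

\bibitem{Eld} R.~Eldan, \emph{A two-sided estimate for the Gaussian noise stability deficit}, Invent. Math. 201 (2015), 561--624.

\bibitem{FiMP} A.~Figalli, F.~Maggi and A.~Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010), 167--211.

\bibitem{FZ} A.~Figalli and Y.~R.-Y.~Zhang, \emph{Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime}, arXiv:2606.13335 (2026).

\bibitem{Fug} B.~Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

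\bibitem{FJ} N.~Fusco and V.~Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014), 925--937.

\bibitem{FMP} N.~Fusco, F.~Maggi and A.~Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008), 941--980.

\bibitem{Hall} R.~R.~Hall, \emph{A quantitative isoperimetric inequality in $n$-dimensional space}, J. Reine Angew. Math. 428 (1992), 161--176.

\bibitem{HH} R.~R.~Hall and W.~K.~Hayman, \emph{A problem in the theory of subordination}, J. Anal. Math. 60 (1993), 99--111.

\bibitem{HL} S.~Hensel and T.~Laux, \emph{The quantitative isoperimetric inequality: a calibration argument}, arXiv:2606.17172 (2026).

\bibitem{KPM} A.~Khalfallah, B.~Purti\'c and M.~Mateljevi\'c, \emph{Schwarz--Pick lemma for harmonic and hyperbolic harmonic functions}, arXiv:2111.02618 (2021).

\bibitem{Mag} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

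\bibitem{MN} E.~Mossel and J.~Neeman, \emph{Robust dimension free isoperimetry in Gaussian space}, Ann. Probab. 43 (2015), 971--991.

\bibitem{MB1} \emph{Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue}, preprint, arXiv:2612.10723 (2026).

\bibitem{MB2} \emph{Spherical and Euclidean multi-bubble problem: critical case}, preprint, arXiv:2612.11573 (2026).

\end{thebibliography}

\end{document}
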